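# Stable Kink Arrays and Arbitrarily Large Spots in Optically Biased Phase Transition at Any Cavity Finesse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sharp-interface model of a phase transition biased by the field of a ring cavity, previously treated to first order in the transmission coefficient $\alpha$, is analyzed for all $0<\alpha<1$. At the exact Maxwell point, the number of stable bound states of $N$ kinks ($N$ even) within a length $L$ grows at least as $L^{2(N-1)}$. An explicit stability criterion, covering all angular modes, is derived for large circular spots. For every $\alpha$ it holds in an open set of parameters, where the number of stable spots of radius below $R$ grows at least as $R^2$. This overturns the earlier conclusion that very large spots are unstable.

PACS numbers: 42.65.Pc, 05.70.Fh

Localized structures in bistable optical media are commonly understood as bound states of fronts [1]. Fronts with exponentially decaying oscillatory tails lock at nearly equidistant separations [2], so that $N$ fronts have of the order of $L^{N-1}$ arrangements within a length $L$. In two dimensions such tails lose against line tension at large radii, although a large droplet can be stabilized near a modulational instability of the front [3]. Nonlocal coupling changes the tails and can create new bound states [4]. Circular domains are, however, prone to shape instabilities, both in resonators [5] and under long-range Coulomb repulsion [6]. Even the Maxwell point of a nonlinear cavity is usually located numerically or by expansion near a critical point [7].

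The closest earlier work is that of Pismen [8], who considered a medium with two phases of its own, in which light only moves the interphase boundaries. To first order in the transmission coefficient $\alpha$, he found infinitely many kink–antikink equilibria and infinitely many equilibrium radii of a circular spot. He obtained longer arrays numerically, and concluded that very large spots are unstable to the third or the fifth angular harmonic. I know of no treatment of this model beyond first order.

Here I remove the restriction on $\alpha$. The fields of different kinks then no longer add up, and the gradient structure used in [8] is unavailable. Nevertheless, the interaction of distant kinks and the growth rates of a large spot can be found explicitly, with controlled errors. I shall use them to construct stable arrays with any even number of kinks, and stable spots of unbounded size.

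The model is that of [8] in the sharp-interface limit. One phase occupies a region $D$ of the transverse plane, and the other its complement. With lengths measured on the diffractional scale, the quasistationary field obeys

$$U=P+\Psi[ZU],\qquad \Psi=e^{-i\nabla^2}. \tag{1}$$

The pump $P$ is uniform. The round-trip factor $Z$ equals $z_-$ in $D$ and $z_+$ outside, where $z_\pm=\alpha e^{i(\Omega\pm\beta)}$ and $\Delta=z_+-z_-\neq0$. The boundary of $D$ moves outward with the speed

$$v=-\sigma\kappa-b\,(|U|^2-|U_0|^2), \tag{2}$$

where $\kappa$ is the curvature and $\sigma,b>0$. All statements below concern Eqs. (1), (2). The letters $C,c$ denote positive constants independent of the size of the pattern.

Expand the field and the symmetric Green's function in the number of round trips:

$$U=\sum_{n\ge0}U^{(n)},\quad U^{(n)}=(\Psi Z)^nP;\qquad G=\sum_{n\ge1}G^{(n)},\quad G^{(n)}=\Psi(Z\Psi)^{n-1}.$$

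A change of $Z$ produces $\delta U=G\,\delta Z\,U$ and $\delta G=G\,\delta Z\,G$. For bounded $D$, substitute $Z=z_+-\Delta 1_D$ and single out the first and the last factor $1_D$. Between them stands an operator $G^{(l)}$, whose $L^2$ norm is at most $\alpha^{l-1}$ because $\Psi$ is unitary. The kernels of $\Psi^j$ are bounded, so the Schwarz inequality gives

$$|U^{(n)}({\bf r})|+|G^{(n)}({\bf r},{\bf r}')|\le Cn^2\alpha^n(1+|D|). \tag{3}$$

For a pattern of size $\ell\gg1$, all orders above $n_*=\lceil 20\ln\ell/|\ln\alpha|\rceil$ therefore contribute $O(\ell^{-17})$.

It is useful to replace $\Psi$ by $e^{\tau\nabla^2}$. Each order is analytic at ${\rm Re}\,\tau>0$ and continuous up to the physical value $\tau=-i$. Identities may thus be derived at real $\tau$, where the integrals are averages over a Gaussian random walk.

Consider first a single straight kink. By scaling, $U^{(n)}$ at the kink does not depend on $\tau$. It equals $P\langle z_+^pz_-^{n-p}\rangle$, where $p$ counts the positive positions of an $n$-step walk. I shall use two theorems of Sparre Andersen [9] on walks with independent, identically distributed, symmetric and continuous steps. For a free walk, $p$ has the probability $4^{-n}\binom{2p}{p}\binom{2n-2p}{n-p}$. For a walk conditioned to return to the origin at step $n$, it is uniform on $0,\dots,n-1$. This probabilistic reading of multiple Fresnel integrals is known from edge diffraction [10]. The first theorem gives the field at the kink,

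$$U_*=\frac{P}{\sqrt{(1-z_+)(1-z_-)}}. \tag{4}$$

The kink thus feels the geometric mean of the two bulk intensities. Set

$$\mu=2b|U_*|^2,\qquad \eta=b\,(|U_0|^2-|U_*|^2).$$

The exact Maxwell condition is $\eta=0$.

Take now, in one dimension, an even number of kinks $x_1<\dots<x_N$. The jump of $Z$ at $x_l$ is $\Delta_l=q_l\Delta$, with $q_l=(-1)^l$. Denote $x_{kj}=x_k-x_j$, $U_k=U(x_k)$ and $G_{kj}=G(x_k,x_j)$. Differentiating Eq. (1) gives

$$dU_k=\sum_{j\ne k}\Delta_j\,G_{kj}U_j\,dx_{kj}. \tag{5}$$

The quantities $G^{(n)}_{kj}$ obey a closed system, akin to Plackett's reduction formula for Gaussian integrals [11]. Each is a chain of $n$ kernels $K(x)=\sqrt{i/4\pi}\,e^{-ix^2/4}$. Let $D_m$ be the same chain with the $m$th kernel replaced by $K'$. Integration by parts and the relation $K'=-ixK/2$ yield

$$D_m-D_{m+1}=\sum_l\Delta_lG^{(m)}_{kl}G^{(n-m)}_{lj},\qquad \sum_{m=1}^nD_m=-\frac i2x_{kj}G^{(n)}_{kj}.$$

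These equations determine $D_1$ and $-D_n$, which are the derivatives with respect to the two end points. Moving the $l$th jump adds $-\Delta_l\sum_mG^{(m)}_{kl}G^{(n-m)}_{lj}dx_l$. In terms of $\Gamma^{(n)}_{kj}=e^{ix_{kj}^2/4n}G^{(n)}_{kj}$, the result is

$$d\Gamma^{(n)}_{kj}=\sum_{m=1}^{n-1}\sum_l\Delta_l\,\Gamma^{(m)}_{kl}\Gamma^{(n-m)}_{lj}\exp\!\Big[-\frac{inh^2}{4m(n-m)}\Big]dh,\qquad h=x_k-\frac mn x_{kj}-x_l. \tag{6}$$

Here $h$ is the distance by which the ray from $x_k$ to $x_j$ misses the $l$th kink on its $m$th round trip.

Let $x=L\xi$, with $\xi_1=0$ and $\xi_N=1$. Terms with $k=j=l$ drop out of Eq. (6). For almost every shape $\xi$, the others satisfy $|h|\ge cLn^{-3}$, by the Borel–Cantelli lemma. Under dilation, Eqs. (5), (6) then express the $L$-derivatives of $\Gamma^{(n)}$ and $U^{(n)}$ as sums of terms $\Pi e^{-i\omega L^2}$, where $\Pi$ is a product of amplitudes and $\omega\ge cn^{-7}$. Differentiating $\Pi$ gives terms of the same form. All frequencies have the same sign, so no resonance arises.

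We can now argue by induction on $n$, treating $\Gamma^{(n)}$ before $U^{(n)}$. Suppose the preceding amplitudes obey $|\Gamma^{(m)}|\le\alpha^{m-1}$ and $|U^{(m)}|\le2|P|\alpha^m$ on $[L,\infty)$. Three integrations by parts give

$$\int_L^\infty\Pi\, e^{-i\omega L'^2}dL'=\frac{\Pi\, e^{-i\omega L^2}}{2i\omega L}+O(n^C\alpha^nL^{-2}). \tag{7}$$

Hence the next amplitude has a limit at $L\to\infty$, and differs from it by $O(n^C\alpha^n/L)$.

To identify the limits, note that $U_k^{(n)}$, and the ratio of $G_{kj}^{(n)}$ to the free kernel of $\Psi^n$, are polynomially bounded analytic functions of $L^2/\tau$ in the first quadrant. By the Phragmén–Lindelöf theorems [12], if such a function has limits along both sides of the quadrant, they coincide. On the real side, the fluctuations of the walk become negligible compared with $L$. Therefore $U_k^{(n)}$ tends to the $n$th term of Eq. (4), and

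$$\Gamma^{(n)}_{kj}\to\sqrt{\frac{i}{4\pi n}}\;p^{(n)}_{kj},\qquad p^{(n)}_{kj}=\prod_{m=1}^{n-1}Z\Big(x_k-\frac mnx_{kj}\Big)\quad(k\ne j).$$

At $k=j$ the product is replaced by an average of such products. These limits satisfy the assumed bounds with a factor of two to spare. At large $L$ the induction thus closes for all $n\le n_*$, and Eq. (3) disposes of the higher orders.

Keeping the boundary term of Eq. (7) in Eq. (5), we arrive at the equation of motion

$$\frac{dx_k}{dt}=q_k\eta-\sum_{j\ne k}\frac{\psi_{kj}(x_{kj}^2/4)}{x_{kj}}+O(L^{-2}), \tag{8}$$

$$\psi_{kj}(\theta)=\psi_{jk}(\theta)=\mu\,q_kq_j\,{\rm Re}\Big[i\Delta\sum_{n\ge1}\sqrt{\frac{in}{\pi}}\;p^{(n)}_{kj}e^{-i\theta/n}\Big]. \tag{9}$$

By Eq. (5), the off-diagonal elements of the exact Jacobian are $\frac12\psi'_{kj}+O(L^{-1})$, and its rows sum to zero. These estimates hold uniformly at $x=L\xi+y/L$, $|y|\le1$, since such shifts preserve the signs and the lower bounds of $h$ for $n\le n_*$. The term $n=1$ reproduces the oscillatory tail found in [8]. The full function is limit-periodic: a shift of $\theta$ by any multiple of $2\pi J!$ changes it, and its derivatives, arbitrarily little when $J$ is large.

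Let $\eta=0$. Each $\psi_{kj}$ is analytic, has zero mean and does not vanish identically. It therefore has a zero where it passes from negative to positive values. Near this zero it takes every small nonzero value with a positive slope.

For $N\ge4$, choose nonzero numbers $t_{kj}=-t_{jk}$ with $\sum_jt_{kj}=0$. A generic sum of circulations around triangles will do. If they are small enough, there are phases $\theta_{kj}$ with

$$\psi_{kj}(\theta_{kj})=t_{kj}\,\xi_{kj},\qquad \psi'_{kj}(\theta_{kj})>0 .$$

The quadratic forms $x_{kj}^2$, $k<j$, are linearly independent, so the numbers $\xi_{kj}^2$ are rationally independent for almost every $\xi$. By the Kronecker–Weyl theorem, all the phases $L^2\xi_{kj}^2/4$ come simultaneously as close as desired to $\theta_{kj}$ modulo $2\pi J!$, for a positive fraction of large $L$. For these $L$, the exact dynamics of $y$ is $C^1$-close to

$$\frac{dy_k}{dt}=-\sum_{j\neq k}\xi_{kj}^{-1}\,\psi_{kj}\big(\theta_{kj}+\tfrac12\xi_{kj}y_{kj}\big).$$

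The right-hand side vanishes at $y=0$. Its linearization $-\frac12\sum_j\psi'_{kj}y_{kj}$ is negative definite modulo translations. By the implicit function theorem, the exact system has a stable state with constant separations within $1/L$ of $L\xi$. Summing Eq. (8) over $k$ shows that its drift speed, if any, is $O(L^{-2})$.

By Fatou's lemma, the points $L'\xi$ of this kind with $L/2\le L'\le L-1$ fill a volume of at least $cL^{N-1}$ in the space of separations. One bound state accounts for a volume of at most $CL^{-(N-1)}$, so there are at least $cL^{2(N-1)}$ of them.

For $N=2$ there is a single equation for the separation. Its right-hand side is analytic, since $U$ solves a uniquely solvable Fredholm equation on $D$ with an entire kernel. By Eq. (8) it changes from positive to negative at least $cL^2$ times below $L$, and each such change gives an attracting equilibrium. We have shown the following.

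*At the Maxwell point, for any $0<\alpha<1$, any $\Omega$, any $\beta$ with $\sin\beta\ne0$, and any even $N$, there are at least $cL^{2(N-1)}$ stable $N$-kink bound states of length below $L$, for all large $L$.*

In two dimensions, let $D$ be a disk of radius $a$, and $u(a)$ the field at its rim. Let $G_m(r,r')$ be the Green's function in the $m$th angular harmonic, taken with the measure $r'dr'$, and set $\rho_m=-\Delta aG_m(a,a)$. A displacement $\zeta\cos m\phi$ of the rim changes the field at $r=a$ by $\rho_mu\,\zeta\cos m\phi$. A rigid shift leaves the field on the moving rim unchanged, so $U_r(a)=-\rho_1u$. The derivative of $u$ and the growth rates of perturbations are therefore

$$u'=(\rho_0-\rho_1)u,\qquad \lambda_m=-\sigma\,\frac{m^2-1}{a^2}-2b|u|^2\,{\rm Re}(\rho_m-\rho_1). \tag{10}$$

As in [8], an equilibrium spot is called stable if $\lambda_m<0$ for all $m\ge0$ except $m=1$. The difficulty is that at the Maxwell point the two terms of $\lambda_m$ cancel to leading order for each fixed odd $m$. This cancellation will be resolved by an exact identity.

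In the $m$th harmonic, $\Psi^j$ has the kernel

$$k_j(r,r')=\frac{i}{2j}\,e^{-i(r^2+r'^2)/4j}I_m(X),\qquad X=\frac{irr'}{2j}. \tag{11}$$

Weber's integral $\int_0^\infty e^{-x^2/A^2}J_m^2(x)\,x\,dx=\frac12A^2e^{-A^2/2}I_m(A^2/2)\le CA$ implies $a\int_0^a|k_j(a,r)|^2r\,dr\le Ca$. The argument leading to Eq. (3) then gives, uniformly in $m$,

$$|\rho_m^{(n)}|\le Cn^2\alpha^na. \tag{12}$$

For finer estimates, write $Z=z_-+\Delta1_{r>a}$, so that all integrations run over the exterior of the disk:

$$G_m(r,r')=R(r,r')+\Delta\int_a^\infty R(r,r'')G_m(r'',r')\,r''dr'',\qquad R=\sum_{j\ge1}z_-^{j-1}k_j. \tag{13}$$

This is understood order by order in $\alpha$. Substitute $r=a+\sqrt\tau\,y$ at real $\tau$ and continue to $\tau=-i$, as in Simon's exterior complex scaling [13]. During the continuation $X$ stays in the first quadrant, where $|e^{-X}I_m(X)|\le1$, so the integrals converge absolutely. In the end $X=(\sqrt i\,a+y)(\sqrt i\,a+y')/2j$, and

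$$\rho_m=-\sqrt i\,\big[{\cal R}(1-{\cal R})^{-1}\big](0,0),\qquad {\cal R}(y,y')=\Delta\sum_{j\ge1}z_-^{j-1}H_j(y-y')B(X). \tag{14}$$

Here ${\cal R}$ acts on $y>0$, $H_j(y)=(4\pi j)^{-1/2}e^{-y^2/4j}$, and $B=\sqrt{2\pi X}\,e^{-X}I_m(X)$.

The angular number can now be made continuous. Replace $I_m$ by

$$I^\pm_\nu(X)=\frac{K_\nu(e^{-i\pi}X)\mp K_\nu(X)}{\pi i},$$

where $K_\nu$ is the Macdonald function, and denote the resulting series (14) by $F_\pm(\nu)$. Its terms are even entire functions of $\nu$. By the connection formula for $K_\nu$, $\rho_m$ equals $F_+(m)$ for even $m$ and $F_-(m)$ for odd $m$.

Let a tilde denote the change of $\nu$ to $\nu+1$ together with reversal of the sign $\pm$. The Bessel recurrences give $(\partial_r-\nu/r)R+(\partial_{r'}+(\nu+1)/r')\tilde R=0$. Using this in Eq. (13) and integrating by parts leaves only a boundary term, whence

$$\Big(\partial_r-\frac\nu r\Big)G+\Big(\partial_{r'}+\frac{\nu+1}{r'}\Big)\tilde G=\Delta a\,\tilde G(r,a)G(a,r').$$

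Combine this at $r=r'=a$ with the symmetry of $G$ and with $\partial_aG=-\Delta aG(r,a)G(a,r')$. The result is a Darboux dressing chain [14],

$$\frac{d}{da}(F+\tilde F)=(\tilde F-F)^2-\frac{2\nu+1}{a}(\tilde F-F). \tag{15}$$

Take $F=F_+$ and differentiate with respect to $\nu$ at $\nu=0$. There $\partial_\nu F_+=0$ by evenness, and $\tilde F-F=-u'/u$ by Eq. (10). For $f=\partial_\nu F_-(1)$ we find $(1-af)'=-2(1-af)u'/u$, so $(1-af)u^2$ does not depend on $a$.

The constant is fixed by letting $a\to\infty$ in each order. In the exterior representation of $u^{(n)}$ the factor $B$ tends boundedly to 1, which restores the random walk average of Eq. (4). The estimate (19) below, whose proof does not use the present identity, gives $af\to0$ in each order. Thus

$$\big[1-a\,\partial_\nu F_-(1)\big]\,u^2=U_*^2 \tag{16}$$

holds to all orders in $\alpha$.

We turn to the asymptotics of $F_\pm$, regarded from now on as functions of $s=(\nu^2-\frac14)/a^2$. Two estimates of $B$ in the first quadrant are needed.

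First, $|B|\le C$ for integer $m\le|X|/2$. Indeed, $2\pi e^{-X}I_m=\int_0^{2\pi} e^{-X(1-\cos\phi)+im\phi}d\phi$. If ${\rm Re}\,X\ge|X|/2$, it suffices to take absolute values. Otherwise apply van der Corput's lemma, using the second derivative of the phase where $|\cos\phi|\ge\frac12$ and the first derivative elsewhere.

Second, with $M=a^2s$, the functions $\sqrt XK_\nu(\mp X)$ solve $w''=(1+M/X^2)w$. For $|M|\le|X|^2$, the functions $(1+M/2X^2)^{-1/2}e^{\pm(X-M/2X)}$ solve the same equation with an error $O\big((|M|+|M|^2)|X|^{-4}\big)$ in the coefficient. Iterating the Volterra equation for their ratio along the ray $X+i[0,\infty)$, as in the Liouville–Green method [15], gives

$$B=e^{-M/2X}(1+\epsilon_1)\pm i\,e^{-2X+M/2X}(1+\epsilon_2),\qquad |\epsilon_{1,2}|\le C\frac{|M|}{|X|^2}+Ce^{2\Lambda}\frac{|M|+|M|^2}{|X|^3}, \tag{17}$$

provided the last bound is small. Here $\Lambda$ is the supremum of $|{\rm Re}(M/X)|$ on the ray.

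Define

$$\Phi_\pm(s,\theta)=-\sqrt{\frac{i}{4\pi}}\sum_{j\ge1}\Big[\frac{z_+^j-z_-^j}{j^{3/2}}\,e^{ijs}\pm\frac{i\Delta z_-^{j-1}}{j^{1/2}}\,e^{-ijs-i\theta/j}\Big]. \tag{18}$$

The first part is the response of a straight kink. The second comes from light that crosses the diameter of the spot in $j$ round trips. Fix a small $\delta>0$ and consider two regimes:

(i) complex $s$ with $|s|\le s_0=|\ln\alpha|/200$;

(ii) integer $\nu=m$, with the sign $(-1)^m$ and $s\le a^{1-\delta}$.

I shall show that, uniformly in both as $a\to\infty$,

$$|F_\pm^{(n)}(s)-\Phi_\pm^{(n)}(s,a^2)|\le o(1)\,\alpha^{n/2},\qquad n\le n_*. \tag{19}$$

Only $j\le n_*$ matters in Eq. (14), and $|X|\ge a^2/2j$. The two estimates above give $|B|\le C^j$ on the whole half-line. Paths passing beyond $Y=\ln^2a$ hence contribute at most $C^ne^{-Y^2/n}$ to the $n$th order, which is smaller than any power of $a$. We may therefore restrict ${\cal R}$ to $[0,Y]$ and to $j\le n_*$.

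On this segment $M/2X=-ijs\,[1+O(Y/a)]$. Also $\Lambda\le2js_0$ in regime (i), while $\Lambda=o(1)$ in regime (ii). Equation (17) becomes

$$B=e^{ijs}\pm ie^{-2X-ijs}+O(a^{-\delta/2}).$$

Split accordingly ${\cal R}={\cal R}_0+{\cal R}_1+{\cal R}_2$, extending the sum in ${\cal R}_0$ to all $j$ and absorbing the difference in ${\cal R}_2$. Multiply $z_\pm$ by a common complex factor of modulus at most $\alpha^{-1/2}$. All sums over $j$ still converge geometrically.

The kernel ${\cal R}_2$ is $o(1)$, both pointwise and after integration over either argument. The kernel ${\cal R}_1$ is bounded, and its integrals are $O(1/a)$, because $|e^{-2X}|\le e^{-a(y+y')/\sqrt2j}$. The main part can be resummed:

$$S_0={\cal R}_0(1-{\cal R}_0)^{-1}=\Delta\sum_{n\ge1}e^{ins}H_1(Z_YH_1)^{n-1},$$

where $Z_Y=z_+$ on $[0,Y]$ and $z_-$ on the rest of the line. Since $H_1$ is a probability density, $S_0$ is bounded uniformly in $Y$, both as a kernel and as an operator on bounded functions. The same then holds for $S={\cal R}(1-{\cal R})^{-1}$.

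In the identity $S-S_0=(1+S_0)({\cal R}_1+{\cal R}_2)(1+S)$, every term containing an integration is $o(1)$. Hence $S(0,0)=S_0(0,0)+{\cal R}_1(0,0)+o(1)$. As $Y\to\infty$, the second theorem of Sparre Andersen turns $-\sqrt i\,S_0(0,0)$ into the first part of Eq. (18), and $-\sqrt i\,{\cal R}_1(0,0)$ gives the second. Cauchy's estimate with respect to the common factor now proves Eq. (19).

The remaining harmonics are controlled by line tension. For $a^{1-\delta}\le s\le a^{3/2}$ and $n\le n_*$, the bound $|B|\le C$ gives $|\rho_m^{(n)}|\le C_1^n$, with $C_1$ independent of $\delta$. A weighted geometric mean with Eq. (12) yields

$$|\rho^{(n)}_m|\le Ca^{1-2\delta}\big(C_1^{2\delta}\alpha^{1/2-\delta}\big)^n.$$

Choose $\delta$ so small that this is summable. Then $\rho_m=o(s)$. For $s\ge a^{3/2}$ the same follows from Eq. (12) alone.

Let $F_-$ now stand for the sum of its orders up to $n_*$. By Eq. (19), it approaches $\Phi_-$ together with all $s$-derivatives in $|s|\le s_0/2$. In Eq. (16), the orders up to $n_*$ balance exactly. By Eqs. (3) and (19), the rest is $O(a^4n_*^2\alpha^{n_*/2})=O(a^{-5})$. Since $a\partial_\nu=(2/a)\partial_s$ at $\nu=1$, we obtain

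$$1-\frac{U_*^2}{u^2}=\frac2a\,\partial_sF_-(s_1)+O(a^{-5}),\qquad s_1=\frac{3}{4a^2}. \tag{20}$$

The results are expressed through the functions

$$W_\pm(s,\theta)=\sigma s+\mu\,{\rm Re}\,[\Phi_\pm(s,\theta)-\Phi_-(0,\theta)],\qquad T(\theta)=\partial_sW_-(0,\theta),$$

which are limit-periodic in $\theta$ and satisfy $2T'(\theta)=W_+(0,\theta)$. Equations (2) and (20) give the evolution of the radius,

$$a\,\frac{da}{dt}=a\eta-T(a^2)+o(1). \tag{21}$$

Equation (10) becomes, uniformly in $m$,

$$\lambda_m=-W_\pm(s,a^2)+o(1+s), \tag{22}$$

with the upper sign for even $m$ and the lower for odd $m$.

This is too crude for odd $m\ge3$ with $s\le s_0/2$. For these, expand $F_-(s)-F_-(s_1)$ in $s-s_1=(m^2-1)/a^2$, keeping the exact second-order remainder. By Eq. (20) and the equilibrium condition $\sigma+ab|u|^2=ab|U_0|^2$, the coefficient of the linear term is

$$\sigma+2b|u|^2\,{\rm Re}\,\partial_sF_-(s_1)=a\,(\eta+\mu\sin^2\vartheta)+O(a^{-4}),\qquad \vartheta=\arg(u/U_*).$$

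Hence, uniformly in these modes,

$$\lambda_m=-\frac{m^2-1}{a}\,(\eta+\mu\sin^2\vartheta)-\frac{(m^2-1)^2}{a^4}\Big[\frac{W_-(s,a^2)-sT(a^2)}{s^2}+o(1)\Big]. \tag{23}$$

At the Maxwell point the first term, which is absent to first order in $\alpha$, can only stabilize. The second acts as a bending stiffness of the rim.

Suppose that $\eta=0$ and that, for some $\theta_0$ and all $s\ge0$,

$$T(\theta_0)=0,\qquad W_+(s,\theta_0)\ge c\,(1+s),\qquad W_-(s,\theta_0)\ge\frac{c\,s^2}{1+s}. \tag{24}$$

Then $T'(\theta_0)>0$. Take $\epsilon$ small and then $J$ large. By Eq. (21), every sufficiently distant interval $|a^2-\theta_0-2\pi kJ!|<\epsilon$, with $k$ an integer, contains an equilibrium. The ratios $W_+/(1+s)$ and $(1+s)(W_--sT)/s^2$ are there uniformly close to their values at $\theta_0$. Equations (22), (23) then make every $\lambda_m$ with $m\neq1$ negative.

*Under the conditions (24), there are at least $cR^2$ stable spots of radius below $R$, for all large $R$.*

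The criterion is sharp up to marginal cases. If $W_+(s,a^2)$ or $W_-(s,a^2)$ falls below $-c$ at some $s\ge0$, a large spot is unstable by Eq. (22), since the values of $s$ of either parity become dense as $a$ grows. The conditions (24) also survive small changes of $\alpha,\beta,\Omega$ and $\sigma/\mu$, because the zero of $T$ is simple and the two ratios vary continuously, uniformly in $s$.

It remains to satisfy (24) for a given $\alpha$. Introduce the weights $c_j=\mu\sin\beta\,\alpha^j/\sqrt{\pi j}$ and the complex numbers

$$e_j=e_j'+ie_j''=\frac{\sin j\beta}{j\sin\beta}\,e^{i(\pi/4-j\Omega)},\qquad f_j=f_j'+if_j''=e^{i[\pi/4+\beta+j(\Omega-\beta)-\theta_0/j]}.$$

The condition $T(\theta_0)=0$ reads $\sigma=\sum_j jc_j(f_j''-e_j'')$, and fixes the ratio $\sigma/\mu$. With this choice, Eq. (18) gives $W_\pm=\sum_jc_jw_j^\pm(js)$, where

$$w_j^\pm(x)=f_j'(1\pm\cos x)+f_j''(x\pm\sin x)-e_j'(1-\cos x)-e_j''(x-\sin x).$$

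Positivity of $\sigma=\lim_{s\to\infty}W_-/s$ will follow from the bound on $W_-$. I shall use the function $g(x)=1-\cos x+x-\sin x$, which is at least $x^2/2$ for $0\le x\le2$ and at least $2x/3$ for $x\ge2$.

For $\alpha\le\frac13$, take $\beta=\pi/2$, $\Omega=\pi$, $\theta_0=3\pi$. Then $f_1=f_2=-e_1=e^{i\pi/4}$, while $|e_j|=1/j$ for odd $j$ and $e_j=0$ for even $j$. Hence

$$w_1^-=\sqrt2\,g(x),\qquad w_1^+=\sqrt2\,(1+x),\qquad w_2^\pm\ge0 .$$

Since $|e^{ix}-1-ix|\le\min(x^2/2,\,2x,\,2+x)$, we have for $j\ge3$

$$|w_j^-(js)|\le(1+|e_j|)\,j^2g(s),\qquad |w_j^+(js)|\le(1+|e_j|)\,j^2(1+s).$$

The first harmonic therefore dominates both sums, because

$$\sum_{j\ge3}(1+|e_j|)\,j^{3/2}\,3^{1-j}=0.770+0.296+0.166+0.060+0.029+\dots<1.35<\sqrt2 .$$

For $\alpha\ge\frac13$, take $\beta=\Omega=\pi/4$, $\theta_0=\pi/2$. Then $f_j=\sin\frac{\pi}{2j}+i\cos\frac{\pi}{2j}$, and $je_j$ runs periodically through $1,\,1-i,\,-i,\,0$. As $\sin\frac\pi{2j}\ge1/j$, all $w_j^-$ are nonnegative, and $w_2^-\ge0.2\,g$. This settles $W_-$.

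Next, $w_1^+=2\cos x$. All other $w_j^+$ are positive, since $e_j'\le\frac12<f_j''$ and $1-\cos x\le x+\sin x$. This settles $W_+$ for $s\le\pi/2$. For larger $s$, use

$$w_j^+\ge(f_j''-e_j'')\,x+f_j'-e_j'-|e_j+f_j|,$$

which gives $w_2^+\ge1.2x-1.02$ and $w_3^+\ge1.19x-0.24$. Consequently

$$\frac{W_+}{c_1}\ge2\cos s+\frac{w_2^+(2s)}{3\sqrt2}+\frac{w_3^+(3s)}{9\sqrt3}\ge2\cos s+0.79s-0.26 .$$

The last expression grows linearly, and its minimum, at $s=\pi-\arcsin0.395$, exceeds $0.06$. The two families together cover all values of $\alpha$.

*For every $0<\alpha<1$ there is an open set of $(\beta,\Omega,\sigma/\mu)$ in which the cavity at its Maxwell point supports infinitely many stable spots, at least $cR^2$ of them with radius below any large $R$.*

The disagreement with [8] can be checked directly to first order in $\alpha$. At $\Omega=\eta=0$, put $t=a^2/2$. Then $\rho_m=a\alpha\sin\beta\,e^{-it}i^mJ_m(t)$, and equilibrium requires $\mu a\alpha\sin\beta\,J_0(t)\sin t=-\sigma$. The Bessel recurrences reduce Eq. (10) to

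$$\lambda_3=-\frac{8\sigma}{t^2}\,\frac{J_1}{J_0},\qquad \lambda_5=-\frac{24\sigma}{t^2}\,\frac{J_1-2J_3}{J_0}.$$

The terms of order $a^{-2}$ have cancelled. Since $J_3\approx-J_1$ at large $t$, we find $\lambda_5\approx9\lambda_3$, as Eq. (23) requires. Both modes decay when $J_1/J_0$ is positive and bounded away from zero.

Stability has been established for the arrays within the one-dimensional model, and for the spots against all linear angular modes. The unlimited number of states belongs to the sharp-interface paraxial model with a uniform pump. In a real device one expects it to be cut off by the aperture and by the finite thickness of the interface.
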